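# Eventual dendricity is finite generation: a short proof of invariance under conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolce and Perrin proved that the class of eventually dendric shift spaces is closed under conjugacy. We give a short, self-contained proof. The functions on the words of a shift space form a module over $\mathbb Q[s,t]$, and the shift is eventually dendric exactly when this module is finitely generated. A conjugacy embeds one such module in the other, and submodules inherit finite generation. The proof does not use injectivity, so it gives closure under all symbolic factors, with no minimality or recurrence assumption.

## 1. Introduction

A *shift space* is a nonempty closed subset $X$ of $A^{\mathbb Z}$, with $A$ finite, that the shift maps onto itself. Let $\mathcal L(X)$ be the set of finite words occurring in $X$, and $\mathcal L_n(X)$ the set of those of length $n$. Every word of $\mathcal L(X)$ extends in $\mathcal L(X)$ on both sides.

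The *extension graph* $\mathcal E(w)$ of $w\in\mathcal L(X)$ is a bipartite graph. Its left vertices are the letters $a$ with $aw\in\mathcal L(X)$, and its right vertices are the letters $b$ with $wb\in\mathcal L(X)$. It has an edge $(a,b)$ whenever $awb\in\mathcal L(X)$. The shift $X$ is *eventually dendric*, with *threshold* $m$, if $\mathcal E(w)$ is a tree whenever $|w|\ge m$.

A shift space $Y$ is a *factor* of $X$ if some sliding block code maps $X$ onto $Y$. It is *conjugate* to $X$ if the code can be chosen bijective.

**Theorem 1.** *Every shift space that is a factor of an eventually dendric shift space is eventually dendric. In particular, the class of eventually dendric shift spaces is closed under conjugacy.*

### Previous work

Closure under conjugacy is the main theorem of Dolce and Perrin [3, Theorem 6.1]. Theirs is the simplest proof I know of in the literature. It has four stages.

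1. Eventual dendricity is characterized by the right extensions of long left-special words (Proposition 3.5).
2. Asymptotic classes are used to synchronize the extensions of overlapping left-special words (Section 4 and Lemma 5.2).
3. For each $k$, the graph of extensions by words of length $k$ is shown to be, for all long words, a tree of diameter at most three (Proposition 5.1).
4. The conjugacy is split into a higher block code and a letter-to-letter map. The inverse code is used to realize the new extension graphs as images of subgraphs of those trees (Lemmas 6.3 and 6.6).

Dolce and Perrin asked whether the class is closed under factors [3, Section 10]. Gheeraert asked the closely related question for morphic images [5, Section 6], and Gheeraert and Leroy treated images under return morphisms [6]. Espinoza and Leroy have presented work on factors in the minimal setting [4]. As I recall it, their announcement includes closure under factors for minimal shifts. I have not seen their proof, and I claim no priority for that statement.

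### What is new

To my knowledge, the characterization of eventual dendricity by finite generation (Proposition 4) is new, and so is the resulting proof of Theorem 1 for arbitrary shift spaces. The proof needs none of the four stages above. It uses no special words, asymptotic classes, higher-order extension graphs or inverse code.

Its ingredients are a count of the components of a forest, an elementary fact about bipartite graphs, and Hilbert's basis theorem in two variables. Section 2 gives the proof. Section 3 proves the required case of Hilbert's theorem in a few lines, so no step rests on a citation.

Section 4 is not needed for Theorem 1. It deduces closure under non-erasing morphisms and, for completeness, proves the other closure theorem of [3], on bifix decoding.

## 2. The proof

Fix a shift space $X$ and write $\mathcal L_n=\mathcal L_n(X)$. Let $G_n$ be the disjoint union of the graphs $\mathcal E(w)$ for $w\in\mathcal L_n$. Name the left vertex $a$ of $\mathcal E(w)$ by the word $aw$, and the right vertex $b$ by the word $wb$. Then each side of $G_n$ is a copy of $\mathcal L_{n+1}$. The edges are the words $awb\in\mathcal L_{n+2}$, and $awb$ joins $aw$ on the left to $wb$ on the right.

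The first lemma is known [5, Section 3]. We prove it with Cassaigne's count of the second difference of the complexity [2].

**Lemma 2.** *$X$ is eventually dendric if and only if $G_n$ is a forest for all large $n$.*

*Proof.* Necessity is clear. For sufficiency, put $p_n=|\mathcal L_n|$ and $d_n=p_{n+1}-p_n$. Since words extend, $d_n\ge0$.

If $G_n$ is a forest, its number $c_n$ of components is its number of vertices minus its number of edges. So $c_n=2p_{n+1}-p_{n+2}$, that is,
$$c_n-p_n=d_n-d_{n+1}.$$
Since $G_n$ is a disjoint union of $p_n$ nonempty extension graphs, $c_n\ge p_n$, with equality exactly when all of them are connected. The nonnegative integers $d_n$ are therefore eventually nonincreasing, hence eventually constant. From then on $c_n=p_n$, and all the extension graphs are trees. ∎

Let $M_n$ be the vector space of all functions $\mathcal L_n\to\mathbb Q$. Define linear maps $s,t\colon M_n\to M_{n+1}$ by ignoring the last or the first letter:
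$$(sf)(wb)=f(w),\qquad (tf)(aw)=f(w).$$
They commute, since $stf$ and $tsf$ both send $awb$ to $f(w)$. Hence
$$M(X)=\bigoplus_{n\ge0}M_n$$
is a module over the polynomial ring $\mathbb Q[s,t]$.

**Lemma 3.** *$G_n$ is a forest if and only if $M_{n+2}=sM_{n+1}+tM_{n+1}$.*

*Proof.* The equality says that every function $f$ on the edges of $G_n$ can be written as
$$f(awb)=g(aw)+h(wb).$$
In other words, the vertices can be given values so that $f$ assigns to each edge the sum of the values at its ends.

In a forest this is always possible: give the value $0$ to one vertex of each component and solve outwards, edge by edge.

If $G_n$ has a cycle, the cycle has even length, and the alternating sum along it of any $f$ of this form is zero. So the indicator function of one edge of the cycle is not of this form. ∎

**Proposition 4.** *$X$ is eventually dendric if and only if $M(X)$ is a finitely generated $\mathbb Q[s,t]$-module.*

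*Proof.* Each $M_n$ is finite-dimensional. So $M(X)$ is finitely generated if and only if it is generated by $M_0\oplus\dots\oplus M_N$ for some $N$. Since $s$ and $t$ raise the degree by one, this means that $M_{n+1}=sM_n+tM_n$ for all $n\ge N$. Now apply Lemmas 3 and 2. ∎

**Proof of Theorem 1.** Let $X$ be eventually dendric and let $\phi\colon X\to Y$ be a surjective sliding block code. After composing with a power of the shift, we may write $\phi(x)_i=F(x_i\cdots x_{i+r})$ for some $r\ge0$. For each $n\ge0$, the local rule $F$ gives a map
$$\Phi\colon\mathcal L_{n+r}(X)\to\mathcal L_n(Y),\qquad
\Phi(a_1\cdots a_{n+r})=F(a_1\cdots a_{1+r})\cdots F(a_n\cdots a_{n+r}).$$
For $n=0$, the value is the empty word.

Consider the linear map $M(Y)\to M(X)$ given in each degree by $f\mapsto f\circ\Phi$. It is injective, because $\Phi$ is onto. It commutes with $s$ and $t$, because deleting the last (or first) letter of a word $u$ with $|u|>r$ deletes the last (or first) letter of $\Phi(u)$.

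Thus $M(Y)$ is isomorphic to a submodule of $M(X)$. By Proposition 4, $M(X)$ is finitely generated. By Hilbert's basis theorem (Lemma 5 below), so is $M(Y)$. By Proposition 4 again, $Y$ is eventually dendric. ∎

## 3. Hilbert's basis theorem in two variables

This is a textbook fact. We include the classical proof by leading monomials, which goes back to Gordan.

**Lemma 5.** *Let $R=\mathbb Q[s,t]$. Every submodule of a finitely generated $R$-module is finitely generated.*

*Proof.* A finitely generated module is a quotient of some $R^d$. Taking preimages, it suffices to treat a submodule $K$ of $R^d$. Order the monomials $s^it^je_k$ of $R^d$ lexicographically by $(k,i,j)$. This is a well-ordering, and multiplication by $s$ or $t$ preserves it.

Let $S_k$ be the set of pairs $(i,j)$ such that $s^it^je_k$ is the largest monomial of some nonzero element of $K$. This set has finitely many minimal points for the coordinatewise order. Indeed, if $(a,b)\in S_k$, then every other minimal point has $i<a$ or $j<b$, and each row or column contains at most one minimal point.

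For each $k$ and each minimal point of $S_k$, choose an element of $K$ with that largest monomial. The largest term of any nonzero $f\in K$ can be cancelled by subtracting a multiple of a chosen element, leaving only smaller monomials. By well-ordering, repeating this reaches $0$. So the finitely many chosen elements generate $K$. ∎

## 4. Complements

### Morphic images

Theorem 1 answers the question of [5, Section 6] for non-erasing morphisms.

**Corollary 6.** *Let $X\subset A^{\mathbb Z}$ be eventually dendric and let $\tau\colon A^*\to B^*$ be a non-erasing morphism. Then the shift space $Y$ formed by all shifts of the sequences $\tau(x)$, $x\in X$, is eventually dendric.*

*Proof.* Put $\theta(a)=(a,1)(a,2)\cdots(a,|\tau(a)|)$, where the pairs are new letters. Let $Z$ be the shift space obtained from $X$ using $\theta$ in place of $\tau$. Sending $(a,i)$ to the $i$-th letter of $\tau(a)$ maps $Z$ onto $Y$. By Theorem 1, it suffices to show that $Z$ is eventually dendric.

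Let $v\in\mathcal L(Z)$ be nonempty. If $\mathcal E(v)$ has only one vertex on some side, it is a star. Otherwise $v$ begins with a letter $(a,1)$ and ends with a letter $(b,|\tau(b)|)$. Then $v=\theta(w)$ for a unique $w\in\mathcal L(X)$, and $\mathcal E(v)$ is isomorphic to $\mathcal E(w)$. If $v$ is long, so is $w$, and this graph is a tree. ∎

### Complete bifix decoding

The second closure theorem of [3] is independent of the first. The proof below condenses the induction of [1] and [3, Lemma 9.3], and I claim no new idea in it.

Write $\mathcal L=\mathcal L(X)$. Let $U\subset\mathcal L$ be a finite *bifix code*: a set of nonempty words, none of which is a prefix or a suffix of another. Assume that every long enough word of $\mathcal L$ has both a prefix and a suffix in $U$. Let $\varphi\colon B^*\to A^*$ be a morphism mapping the alphabet $B$ bijectively onto $U$. The shift space $Y$ with language $\varphi^{-1}(\mathcal L)$ is a *complete bifix decoding* of $X$.

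**Theorem 7** ([3, Theorem 9.2]). *If $X$ is eventually dendric with threshold $m$, then so is $Y$.*

*Proof.* Call a finite set $P$ of words a *left cut* at $w\in\mathcal L$ if $Pw\subset\mathcal L$ and every long enough $z$ with $zw\in\mathcal L$ has exactly one suffix in $P$. Since words extend, no word of $P$ is then a suffix of another. Define *right cuts* $Q$ symmetrically. Let $\mathcal E_{P,Q}(w)$ be the bipartite graph on $P\sqcup Q$ with an edge $(p,q)$ whenever $pwq\in\mathcal L$.

We show that this graph is a tree whenever $|w|\ge m$, by induction on the total length of the words in $P$ and $Q$. If either cut contains the empty word, that cut is a singleton and the graph is a star. If both cuts consist of letters, the graph is $\mathcal E(w)$.

Otherwise, by symmetry, we may assume that a longest word of $P$ is $au$, with $a\in A$ and $u$ nonempty. Put
$$P_1=\{b\in A: buw\in\mathcal L\},\qquad Q_1=\{q\in Q: uwq\in\mathcal L\}.$$
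These are cuts at $uw$. Moreover $P_1u\subset P$. Indeed, for $b\in P_1$, take a long word $z$ ending in $bu$ with $zw\in\mathcal L$. Its suffix in $P$ is no longer than $au$ and is not a suffix of $u$, so it is $bu$. It follows that $P_0=(P\setminus P_1u)\cup\{u\}$ is a left cut at $w$.

By induction, $T_0=\mathcal E_{P_0,Q}(w)$ and $T_1=\mathcal E_{P_1,Q_1}(uw)$ are trees. The neighbours of the left vertex $u$ in $T_0$ form the set $Q_1$. Deleting $u$ therefore leaves disjoint trees, one rooted at each $q\in Q_1$. The graph $\mathcal E_{P,Q}(w)$ is obtained by attaching these trees to $T_1$ at their roots and renaming each $b\in P_1$ as $bu$. So it is a tree.

Finally, let $v\in\mathcal L(Y)$ with $|v|\ge m$, and put $w=\varphi(v)$, so that $|w|\ge m$. The sets $P=\{u\in U:uw\in\mathcal L\}$ and $Q=\{u\in U:wu\in\mathcal L\}$ are cuts at $w$. The map $\varphi$ identifies the extension graph of $v$ with the tree $\mathcal E_{P,Q}(w)$. ∎
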